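\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate, mathtools, amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\newcommand{\fraka}{{\mathfrak{a}}}
\newcommand{\frakb}{{\mathfrak{b}}}
\newcommand{\frakm}{{\mathfrak{m}}}
\newcommand{\frakp}{{\mathfrak{p}}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Initial ideals and thresholds of generic links]{Initial ideals and thresholds of generic links \\ without reduction modulo $p$}
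\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandey proved that if an unmixed ideal of height $g$ contains $g$ polynomials with squarefree, pairwise coprime initial terms, then the ideal and all its iterated generic links have squarefree initial ideals, have $F$-pure or log canonical threshold $g$, and define $F$-pure or log canonical rings. We give an elementary proof that never changes the characteristic. The main step is a formula, valid over any field: multiplying by a geometric series and discarding the terms with a negative exponent maps the ideal bijectively onto its initial ideal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $I$ be an unmixed ideal of height $g$ in a polynomial ring $R$ over a field $K$. A link of $I$ is obtained by choosing a complete intersection $\fraka\subsetneq I$ of height $g$ and forming $\fraka:I$. If the generators of $\fraka$ are combinations of those of $I$ with indeterminate coefficients, the result is the \textit{generic link} $L_1(I)$ of Huneke and Ulrich \cite{HU85}, and repeating the construction gives ideals $L_n(I)$ for all $n$.

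Pandey \cite{Pandey} showed that this process can destroy both $F$-purity and the squarefreeness of the initial ideal. He also found a condition under which they survive. The pair $(R,I)$ has the \textit{property $\mathbf{P}$} if $I$ contains $\alpha_1,\ldots,\alpha_g$ whose initial monomials $u_1,\ldots,u_g$ are squarefree and pairwise coprime. His main result \cite[Theorem 3.5, Corollary 3.6]{Pandey} is that, under $\mathbf{P}$, every $L_n(I)$ with $n\geq 0$ has a squarefree initial ideal, is $F$-pure with $F$-pure threshold $g$ in positive characteristic, and is log canonical with log canonical threshold $g$ in characteristic zero.

The proof in \cite{Pandey} is brief because it rests on substantial theorems. The assertion on initial ideals comes from a theorem of Koley and Varbaro on symbolic powers \cite[Theorem 3.13]{KV}. That theorem combines Fedder's criterion \cite{Fedder} with Knutson's degeneration of Frobenius splittings \cite{Knutson}, and it reaches characteristic zero by spreading out Gr\"obner bases and minimal primes, following Seccia \cite{Seccia}. The later treatment by Pandey and Varbaro \cite[Proposition 2.7]{PV} uses the same theorem, together with a second reduction modulo $p$ to see that $I$ is radical. The assertions on log canonicity come from the comparison theorems of Hara--Watanabe \cite{HW} and Hara--Yoshida \cite{HY}. Since neither $\mathbf{P}$ nor an initial ideal has anything to do with the Frobenius map, one may ask:

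\begin{question}
Can the initial ideal of $I$, and its singularities in characteristic zero, be read off from $\alpha_1,\ldots,\alpha_g$ without leaving the field $K$?
\end{question}

We show that they can. The resulting proof of Pandey's theorem (Theorem \ref{thm:main} and Corollary \ref{cor:links}) uses none of the results just listed and does not need homogeneity. It has three parts.

\subsection*{(1)}
Expand $u_1\cdots u_g/(\alpha_1\cdots\alpha_g)$ as a product $\varepsilon$ of geometric series, and let $T(h)$ be the polynomial part of $\varepsilon h$. The linear map $T\colon R\to R$ is bijective and preserves initial terms. We prove that $T(I)$ is an intersection of ideals generated by variables (Proposition \ref{prop:T}), so that
\[\ini_<(I)=T(I)\]
is squarefree. The argument is the same over every field and uses only the division algorithm and the geometric series. To our knowledge it is new. It also yields Gr\"obner bases of the links (Corollary \ref{cor:GB}).

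Such expansions have been used to compute multidimensional residues \cite{CDS}. The last step of our argument exploits the normality of the components of the limit, an idea that Knutson used in a different form in \cite{Knutson07}. We do not reprove the theorem of Koley and Varbaro, which is more general than what is needed here.

\subsection*{(2)}
In characteristic zero, one dimension count shows that the residue form of the complete intersection $V(\alpha_1,\ldots,\alpha_g)$ has at most simple poles (Lemma \ref{lem:poles}). This gives both the threshold and log canonicity. The method of counting jets is due to Denef--Loeser \cite{DL}, Musta\c{t}\u{a} \cite{Mustata}, and Ein--Musta\c{t}\u{a} \cite{EM}. We need only one inequality from that theory, and we prove it by linear algebra.

\subsection*{(3)}
In positive characteristic, we write $I=(\alpha_1,\ldots,\alpha_g):c$ for a single polynomial $c$, after which $F$-purity and the threshold take a few lines each. This part is the standard argument with compatible splittings and the pigeonhole principle; see \cite[\S1.2]{BK}, \cite{Knutson}, \cite{PT}, and \cite{Pandey}.

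\section{Background}

Throughout, $R=K[x_1,\ldots,x_N]$ for an arbitrary field $K$, and $\frakm=(x_1,\ldots,x_N)$.

\subsection{Linkage}
An ideal is \textit{unmixed} if its associated primes all have the same height. If $\fraka$ is a complete intersection of height $g$, then every proper ideal of the form $\fraka:I$ is unmixed of height $g$, because $R/(\fraka:I)$ embeds in a direct sum of copies of $R/\fraka$.

\begin{defn}
Let $I=(f_1,\ldots,f_r)$ be unmixed of height $g>0$, let $Y$ be a $g\times r$ matrix of indeterminates, and put $\beta_i=\sum_j Y_{i,j}f_j$. The \textit{generic link} of $I$ is
\[L_1(I)=(\beta_1,\ldots,\beta_g):IR[Y].\]
We set $L_0(I)=I$ and $L_n(I)=L_1(L_{n-1}(I))$.
\end{defn}

Changing the generators changes $L_1(I)$ only by adjoining variables and applying an isomorphism \cite[Proposition 2.4]{HU85}.

\subsection{Weights}
Give the variables positive integer weights, and write $\tp(h)$ for the component of highest weight of $h$, with $\tp(0)=0$. We use two textbook facts; see \cite[Chapter 15]{Eisenbud} and \cite[Chapter 1]{Sturmfels}. First, given a term order and finitely many polynomials, the weights can be chosen so that $\tp(h)=\ini_<(h)$ for each of them. Second, passing to top forms preserves the dimension of an ideal, so
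\begin{equation}\label{eq:dim}
\dim V(h_1,\ldots,h_s)\leq \dim V(\tp(h_1),\ldots,\tp(h_s)).
\end{equation}

\subsection{Thresholds and singularities}\label{subsec:sing}
Let $0\neq I\subseteq\frakm$. In characteristic $p>0$, let $q$ run over the powers of $p$ and set
\[\nu_I(q)=\max\{r\mid I^r\nsubseteq\frakm^{[q]}\},\qquad \fpt(I)=\lim_{q\to\infty}\nu_I(q)/q.\]
The ring $R/I$ is $F$-pure whenever it has a \textit{Frobenius splitting}, that is, an additive self-map $\phi$ with $\phi(1)=1$ and $\phi(r^ph)=r\phi(h)$.

In characteristic zero, all notions are taken over the algebraic closure of $K$. We have
\[\lct(I)=\inf_E\frac{1+\ord_E(dx)}{\ord_E(I)},\qquad dx=dx_1\wedge\cdots\wedge dx_N,\]
where $E$ runs over the prime divisors on smooth varieties mapping birationally to $\Aff^N$.

An ideal with $\mathbf{P}$ need not define a normal or a $\QQ$-Gorenstein ring, so we must specify the meaning of log canonicity. We call a reduced scheme $X$ \textit{log canonical} if its normalization $\widetilde X$ carries an effective divisor $\Delta$, containing the conductor divisor, such that $(\widetilde X,\Delta)$ is a log canonical pair. For normal $X$ this is the notion of de Fernex and Hacon \cite{dFH}. For normal $\QQ$-Gorenstein $X$ it implies log canonicity in the classical sense, which is the sense of \cite{HW}, since removing $\Delta$ can only raise discrepancies.

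Finally, we recall the adjunction formula. Let $Z=V(\alpha_1,\ldots,\alpha_g)\subset\Aff^N$ be a reduced complete intersection in characteristic zero. Its dualizing sheaf is freely generated by the \textit{residue form} $\omega$. Given an irreducible component of $Z$, split the variables as $x=(x',x'')$, with $g$ variables in $x''$, so that $\delta=\det(\partial\alpha/\partial x'')$ is not identically zero on the component. There
\[\omega=\pm\, dx'/\delta.\]
By duality for the normalization map, $-\divi(\omega)$ is the conductor divisor on $\widetilde Z$; see \cite[\S2]{Reid}.

\section{The property $\mathbf{P}$}

\begin{defn}[{\cite[Definition 3.1]{Pandey}, without homogeneity}]
Let $I\subseteq\frakm$ be unmixed of height $g>0$. The pair $(R,I)$ has the \textit{property $\mathbf{P}$} if there are a term order $<$ and elements $\alpha_1,\ldots,\alpha_g\in I$ whose initial monomials $u_1,\ldots,u_g$ are squarefree and pairwise coprime.
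\end{defn}

We fix such data for the rest of the paper, scale so that $\ini_<(\alpha_i)=u_i$, and choose weights with $\tp(\alpha_i)=u_i$. Put
\[\fraka=(\alpha_1,\ldots,\alpha_g),\qquad f=\alpha_1\cdots\alpha_g,\qquad u=u_1\cdots u_g=\ini_<(f).\]
By \eqref{eq:dim}, $\fraka$ is a complete intersection of height $g$. As in \cite{Pandey}, the generic link is formed from a generating set that begins with $\alpha_1,\ldots,\alpha_g$. The next lemma is \cite[Lemma 3.3]{Pandey}, and we include its proof.

\begin{lem}\label{lem:propagate}
The pair $(R[Y],L_1(I))$ has $\mathbf{P}$, and $\height L_1(I)=g$.
\end{lem}

\begin{proof}
Compare monomials first by their $Y$-parts, lexicographically with $Y_{1,1},\ldots,Y_{g,g}$ as the largest variables, and break ties by $<$. Then $\beta_i\in L_1(I)$ has initial term $Y_{i,i}u_i$. These monomials are squarefree and pairwise coprime, so $\frakb=(\beta_1,\ldots,\beta_g)$ is a complete intersection of height $g$. The prime ideal $(Y)$ contains $\frakb$ but not $I$, so it contains $L_1(I)=\frakb:IR[Y]$. In particular $L_1(I)$ is proper, hence unmixed of height $g$.
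\end{proof}

\subsection{A geometric series}
Let $\Lambda$ be the ring of formal sums $s_k+s_{k-1}+s_{k-2}+\cdots$, where $s_j$ is a Laurent polynomial that is homogeneous of weight $j$. Top forms make sense in $\Lambda$, and $\tp(ss')=\tp(s)\tp(s')$. In this ring we have
\[\frac{u_i}{\alpha_i}=\sum_{k\geq0}\Big(1-\frac{\alpha_i}{u_i}\Big)^k,\qquad\text{and we set}\qquad \varepsilon=\prod_{i=1}^g\frac{u_i}{\alpha_i}.\]
Note that $\tp(\varepsilon)=1$, and that only variables dividing $u_i$ can have a negative exponent in $u_i/\alpha_i$. For $h\in R$, define
\[T(h)=\text{the sum of the terms of $\varepsilon h$ that have no negative exponent}.\]
The sum is finite because the weights are positive. Apart from $1$, every monomial of $\varepsilon$ is a ratio $w/w'$ with $w<w'$. Hence $T$ sends each monomial to itself plus a combination of smaller monomials. Since $<$ is a well-order,
\begin{equation}\label{eq:T}
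T\colon R\to R\ \text{ is a $K$-linear bijection, and }\ \ini_<(T(h))=\ini_<(h).
\end{equation}

Below, $\frakp$ always denotes one of the finitely many ideals $(y_1,\ldots,y_g)$, where $y_i$ is a variable dividing $u_i$. These are the minimal primes of $(u_1,\ldots,u_g)$. Define
\begin{align*}
\rho_\frakp(h)&=\text{the sum of the terms of $\varepsilon h$ in which $y_1,\ldots,y_g$ all have exponent zero},\\
v_\frakp(h)&=\tp(\rho_\frakp(h)).
\end{align*}
Thus $v_\frakp(h)$ is a Laurent polynomial.

\begin{lem}\label{lem:v}
Let $h,h'\in R$.
\begin{enumerate}[\quad\rm(1)]
\item If $h\in\fraka$, then $\rho_\frakp(h)=0$ for every $\frakp$.
\item We have $v_\frakp(hh')=v_\frakp(h)v_\frakp(h')$ for every $\frakp$.
\item If $h\notin\fraka$, then $v_\frakp(h)$ is a nonzero element of $R$ for some $\frakp$.
\end{enumerate}
In particular, $\fraka$ is radical.
\end{lem}

\begin{proof}
Fix $\frakp$. Let $C\subset B\subset\Lambda$ be the subrings of series in which the exponents of $y_1,\ldots,y_g$ are zero, respectively nonnegative. The formula for $\rho_\frakp$ defines a $C$-linear map $\rho\colon B\to C$.

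(1) For $b\in B$, the variable $y_i$ has a positive exponent in every term of
\[\varepsilon\alpha_ib=u_i\,b\prod_{j\neq i}u_j/\alpha_j,\]
because it divides $u_i$ and no other $u_j$. So $\rho(\fraka B)=0$.

(2) We first check that $B=C+\fraka B$. Let $b\in B$. Each $u_i/y_i$ is a unit of $C$, so we can write $\tp(b)=s+\sum b_iu_i$ with $s\in C$ and $b_i\in B$, all summands being homogeneous of the same weight. Then $b-s-\sum b_i\alpha_i$ has smaller top weight than $b$. Repeating this step and summing the series proves the claim.

Now choose $s,s'\in C$ congruent to $h,h'$ modulo $\fraka B$. Then
\[\rho(hh')\rho(1)=ss'\rho(1)^2=\rho(h)\rho(h').\]
Take top forms, and use $\tp(\rho(1))=1$.

(3) By (1) and the division algorithm, we may assume that $h\neq0$ and that no monomial of $h$ is divisible by any $u_i$. Pick a monomial $w$ of $\tp(h)$. Since $u_i$ is squarefree, some variable $y_i$ divides $u_i$ but not $w$. Let $\frakp=(y_1,\ldots,y_g)$. As $\tp(\varepsilon h)=\tp(h)$, we see that $v_\frakp(h)$ is the nonzero polynomial $\tp(h)|_{y_1=\cdots=y_g=0}$.

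For this $\frakp$ we get $v_\frakp(h^k)\neq0$ by (2), so $h^k\notin\fraka$ by (1). Thus $\fraka$ is radical.
\end{proof}

\begin{prop}\label{prop:T}
For every $c\in R$,
\[T(\fraka:c)=\bigcap_{v_\frakp(c)\neq0}\frakp.\]
\end{prop}

\begin{proof}
Suppose that $ch\in\fraka$ and $v_\frakp(c)\neq0$. Then $\rho_\frakp(h)=0$ by Lemma \ref{lem:v}(1) and (2). So every term of $T(h)$ involves some $y_i$, that is, $T(h)\in\frakp$.

Suppose instead that $ch\notin\fraka$. Since $\fraka$ is radical, $ch^k\notin\fraka$ for all $k\geq1$. By Lemma \ref{lem:v}(2) and (3), there is one $\frakp$ such that
\[v_\frakp(c)\,v_\frakp(h)^k\in R\smallsetminus\{0\}\qquad\text{for infinitely many }k.\]
The lowest exponent of a variable is additive on products of Laurent polynomials, so $v_\frakp(h)$ has no negative exponent. Its terms are therefore terms of $T(h)$, and they involve none of the $y_i$. Hence $T(h)\notin\frakp$, while $v_\frakp(c)\neq0$.

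The assertion follows because $T$ is surjective.
\end{proof}

\subsection{The poles of the residue form}
The next lemma is needed only in characteristic zero. Put $Z=V(\fraka)$ and $d=N-g$, and let $\omega$ be the residue form of $Z$.

\begin{lem}\label{lem:poles}
Let $K$ be algebraically closed of characteristic zero. Let $\mu$ be a birational morphism from a smooth variety $U$ to a component of $Z$. Then $\ord_E(\mu^*\omega)\geq-1$ for every prime divisor $E\subset U$.
\end{lem}

\begin{proof}
Write $\omega=\pm dx'/\delta$ as in \S\ref{subsec:sing}, and regard $x'$ and $\delta$ as functions on $U$. Shrink $U$ so that it has \'etale coordinates $z_1,\ldots,z_d$ with $E=V(z_1)\neq\varnothing$, and so that $\det(\partial x'/\partial z)$ and $\delta$ are unit multiples of $z_1^a$ and $z_1^b$. We must show that $a-b\geq-1$. Put $\ell=a+2b+2$ and $A=K[t]/(t^\ell)$. We bound the dimension of $Z(A)\subset A^N=K^{N\ell}$ from both sides.

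The set $Z(A)$ is cut out by the coefficients of the $\alpha_i(x(t))$. If each coefficient of $x_j(t)$ is given the weight of $x_j$, the top forms of these equations are the coefficients of the $u_i(x(t))$. Now $u_i(x(t))=0$ says that the orders in $t$ of the variables dividing $u_i$ add up to at least $\ell$. This defines a finite union of coordinate subspaces of codimension $\ell$. Different $u_i$ involve different variables, so \eqref{eq:dim} gives
\[\dim Z(A)\leq N\ell-g\ell=d\ell.\]

For the lower bound, consider a square matrix over $A$ whose determinant has order $e<\ell$. By the Smith normal form, its kernel has dimension $e$ over $K$ and consists of vectors divisible by $t^{\ell-e}$.

Let $W\subset U(A)$ be the set of jets $\gamma$ along which $z_1$ has order exactly one. It has dimension $d\ell-1$. The differential of $x'\colon U(A)\to A^d$ at $\gamma\in W$ is the matrix $(\partial x'/\partial z)(\gamma)$, whose kernel has dimension $a$. Hence $\dim x'(W)\geq d\ell-1-a$.

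Likewise, the kernel of $(\partial\alpha/\partial x'')(\mu\gamma)$ has dimension $b$. If $\eta$ lies in this kernel, then any product of two entries of $\eta$ is zero, since $2(\ell-b)\geq\ell$. Taylor's formula then gives $\mu\gamma+(0,\eta)\in Z(A)$. So the fibers of $x'\colon Z(A)\to A^d$ over $x'(W)$ have dimension at least $b$. Altogether,
\[d\ell\geq\dim Z(A)\geq (d\ell-1-a)+b.\qedhere\]
\end{proof}

\subsection{The main theorem}

\begin{thm}[{\cite[Theorem 3.5]{Pandey}}]\label{thm:main}
Let $(R,I)$ have the property $\mathbf{P}$, and let $g=\height(I)$.
\begin{enumerate}[\quad\rm(1)]
\item If $K$ has characteristic $p>0$, then $\fpt(I)=g$ and $R/I$ is $F$-pure.
\item If $K$ has characteristic zero, then $\lct(I)=g$ and $R/I$ is log canonical.
\item Over any field, $\ini_<(I)$ is squarefree. Moreover, $\ini_<(I)=T(I)$.
\end{enumerate}
\end{thm}

\begin{proof}
Every associated prime $P$ of $I$ has height $g$, so it is a minimal prime of the radical ideal $\fraka$. Thus $PR_P=\fraka R_P\subseteq IR_P$, and $I$ is the intersection of some of the minimal primes of $\fraka$. Choose $c$ lying in none of these primes and in all the other minimal primes of $\fraka$. Then
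\begin{equation}\label{eq:c}
I=\fraka:c^k\qquad\text{for all }k\geq1.
\end{equation}

We begin with (3). By Proposition \ref{prop:T} and \eqref{eq:c}, $T(I)$ is a squarefree monomial ideal. By \eqref{eq:T}, $\ini_<(I)=\ini_<(T(I))=T(I)$.

Next we prove (1). The ring $R$ is free over $R^p$. A basis consists of the products $\lambda w$, where $\lambda$ runs over a $K^p$-basis of $K$ containing $1$, and $w$ runs over the monomials with all exponents less than $p$. Let $\phi(h)$ be the $p$-th root of the coefficient of the basis element $u^{p-1}$ in $f^{p-1}h$. Then $\phi$ is additive and $\phi(r^ph)=r\phi(h)$. No term of $f^{p-1}$ other than its initial term is divisible by $u^{p-1}$, so $\phi(1)=1$. Since $\alpha_i^p$ divides $f^{p-1}\alpha_i$, we have $\phi(\fraka)\subseteq\fraka$. For $h\in I$, it follows that $c\phi(h)=\phi(c^ph)\in\fraka$, so $\phi(h)\in I$. Thus $\phi$ induces a Frobenius splitting of $R/I$.

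For the threshold, $f^{q-1}\in I^{g(q-1)}$ has initial term $u^{q-1}$, so it lies outside $\frakm^{[q]}$. On the other hand, $c^{gq}I^{g(q-1)+1}\subseteq\fraka^{g(q-1)+1}\subseteq\fraka^{[q]}$ by the pigeonhole principle. As $R$ is free over $R^q$,
\[I^{g(q-1)+1}\subseteq\fraka^{[q]}:c^{gq}=(\fraka:c^g)^{[q]}=I^{[q]}\subseteq\frakm^{[q]}.\]
So $\nu_I(q)=g(q-1)$, and $\fpt(I)=g$.

Finally we prove (2). The equality $I=\fraka:c$ persists under field extension, hence so does $\mathbf{P}$, and we may take $K$ algebraically closed. The scheme $X=V(I)$ is a union of components of $Z$. On $\widetilde X$, put $\Delta=-\divi(\omega)$. This is the restriction of the conductor divisor of $Z$. It is effective, and it contains the conductor divisor of $X$ because $\mathcal{O}_X$ is a quotient of $\mathcal{O}_Z$. Since $K_{\widetilde X}+\Delta=0$, the discrepancy of a divisor $E$ over $(\widetilde X,\Delta)$ is $\ord_E(\omega)$. This is at least $-1$ by Lemma \ref{lem:poles}, so $X$ is log canonical.

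Now apply Lemma \ref{lem:poles} to the principal ideal $(x_0f)\subset R[x_0]$, whose generator has the squarefree initial term $x_0u$. On the component $V(x_0)=\Aff^N$ the residue form is $\pm dx/f$. As $f\in I^g$, every divisor $E$ over $\Aff^N$ satisfies
\[1+\ord_E(dx)\geq\ord_E(f)\geq g\ord_E(I).\]
Equality holds between the outer terms for the divisor obtained by blowing up a component of $X$ at its generic point, since it has $\ord_E(dx)=g-1$ and $\ord_E(I)=1$. Hence $\lct(I)=g$.
\end{proof}

\begin{cor}[{\cite[Corollary 3.6]{Pandey}}]\label{cor:links}
Let $(R,I)$ have the property $\mathbf{P}$, and let $n\geq0$.
\begin{enumerate}[\quad\rm(1)]
\item In positive characteristic, $\fpt(L_n(I))=\height(I)$ and $L_n(I)$ defines an $F$-pure ring.
\item In characteristic zero, $\lct(L_n(I))=\height(I)$ and $L_n(I)$ defines a log canonical ring.
\item The ideal $L_n(I)$ has a squarefree initial ideal.
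\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:propagate} $n$ times, and then Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}
If $I$ and the $\alpha_i$ are homogeneous and $I\neq\fraka$, then the link $\fraka:I$ lies in $\frakm$, is unmixed of height $g$, and contains the $\alpha_i$. So Theorem \ref{thm:main} applies to it as well.
\end{rmk}

\section{Consequences of the formula for the initial ideal}

The map $T$ depends only on the $\alpha_i$, so the same map serves for $I$ and for its link. The equality of initial ideals below is due to Pandey and Varbaro \cite[Lemma 2.8]{PV}. Our approach also supplies the polynomials having these initial terms.

\begin{cor}\label{cor:GB}
Let $(R,I)$ have $\mathbf{P}$, and put $J=\fraka:I$. Then $\ini_<(J)=(u_1,\ldots,u_g):\ini_<(I)$. As $w$ runs over the minimal monomial generators of this ideal, the finite sums
\[T^{-1}(w)=\sum_{k\geq0}(\mathrm{id}-T)^k(w)\]
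form a Gr\"obner basis of $J$.
\end{cor}

\begin{proof}
As in \eqref{eq:c}, write $I=\fraka:c$ and $J=\fraka:c'$. By Proposition \ref{prop:T}, both $T(I)=\ini_<(I)$ and $T(J)=\ini_<(J)$ are intersections of some of the primes $\frakp$. Since $c\in J$, we have $cc'\in\fraka$, so $v_\frakp(c)v_\frakp(c')=0$ and no $\frakp$ occurs in both intersections. Since $\fraka$ is radical, $I\cap J=\fraka$. Hence $T(I)\cap T(J)=T(\fraka)=(u_1,\ldots,u_g)$, and every $\frakp$ occurs in one of them. This gives the colon formula. Finally, $T^{-1}(w)$ lies in $J$ and has initial term $w$, and the sum is finite because $\mathrm{id}-T$ strictly lowers initial monomials.
\end{proof}

Applied to $IR[Y]$ and $\beta_1,\ldots,\beta_g$, the corollary produces generators of the generic link from $\ini_<(I)$ and the $\beta_i$ alone.

\begin{exa}
Let $I$ be the ideal of $2$-minors of a generic $2\times3$ matrix $(x_{i,j})$, with a diagonal term order. Take $\alpha_1$ and $\alpha_2$ to be the minors on adjacent columns, so that
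\[\varepsilon=\frac{1}{(1-a)(1-b)},\qquad a=\frac{x_{1,2}x_{2,1}}{x_{1,1}x_{2,2}},\qquad b=\frac{x_{1,3}x_{2,2}}{x_{1,2}x_{2,3}}.\]
The remaining minor is $h=x_{1,1}x_{2,3}(1-ab)$, and
\[\varepsilon h=x_{1,1}x_{2,3}\Big(1+\sum_{k\geq1}a^k+\sum_{k\geq1}b^k\Big).\]
Every term after the first has $x_{2,2}$ or $x_{1,2}$ in its denominator. Hence $T(h)=x_{1,1}x_{2,3}=\ini_<(h)$.
\end{exa}

\end{document}
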